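# THE EFFICIENCY OF QUANTUM ENGINES IN PÖSCHL–TELLER AND GENERAL CONVEX WELLS: SHARP BOUNDS AT ALL TEMPERATURES

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We determine the efficiency limits of quantum engines whose energy levels do not scale uniformly with the width of the well. For the Pöschl–Teller [PT] oscillator, the ideal Joule–Brayton [JB] efficiency at pressure ratio $R_P$ lies strictly between $1-R_P^{-1/2}$ and $1-R_P^{-2/3}$. This holds for any two eigenstates and for thermal states at any temperature. For the Otto cycle we treat every symmetric convex well in one dimension, without knowledge of its spectrum. At compression ratio $R_L$ the efficiency is at most $1-R_L^{-2}$, for all bath temperatures and strokes of any speed. Only the free particle [FP] in a box attains this value. The proof rests on a comparison theorem: of two such wells, the steeper has the smaller quantum entropy at every temperature. All these bounds are sharp.

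## 1. INTRODUCTION

A quantum particle between movable walls is the simplest model of a gas behind a piston. Bender *et al.* [1] built a Carnot cycle from it, and its JB and Otto cycles were obtained in [2–4]. Oladimeji [5] replaced the box by the PT oscillator, which interpolates between the FP and the harmonic oscillator [HO], and studied both cycles on two levels. Later work has treated PT Otto engines with coherent baths [6] and with deformed potentials [7].

Closed efficiencies are known when all levels scale by one factor, as in power-law traps [4,8], and for media whose free energy is a product of powers of volume and temperature [9]. Otherwise the efficiency depends on temperature, and Gelbwaser-Klimovsky *et al.* [10] showed that a quantum engine can then beat its classical counterpart at the same compression ratio. There are general Otto bounds in terms of the level spacings [11], but they require the spectrum. To our knowledge, no sharp bound valid at all temperatures has been derived from the shape of a general well, or for the JB cycle of the PT oscillator. We derive both here.

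We set $\hbar^2/2m=k_B=1$. The PT potential is

$$V(x;L)=V_0\tan^2(\pi x/L),\qquad |x|<L/2, \tag{1}$$

where $V_0>0$ stays fixed while the width $L$ changes. Its levels are [12]

$$E_n=W\,[n^2+\lambda(2n+1)]=W\left(\nu^2+y\nu+\tfrac14\right),\qquad n=0,1,2,\dots \tag{2}$$

Here $W=\pi^2/L^2$, $\nu=n+\frac12$ and $y=2\lambda-1=\sqrt{1+4V_0/W}$. The FP is the limit $y\to1$ and the HO is the limit $y\to\infty$. We abbreviate

$$b=\frac{y^2+1}{2y},\qquad c=\frac{y^2-1}{2y},\qquad b+c=y,\qquad L\frac{dy}{dL}=2c .$$

For populations $p_n$, let $\mu=\langle\nu\rangle$ and $M=\langle\nu^2\rangle+\frac14$. The pressure is $P=-\sum_n p_n\,dE_n/dL$. The total, kinetic and potential energies are

$$E=W(M+y\mu),\qquad K=\frac{PL}{2}=W(M+b\mu),\qquad U=Wc\mu=\frac{2V_0\mu}{y}. \tag{3}$$

## 2. THE JOULE–BRAYTON CYCLE

The cycle consists of two adiabats and two isobars $P_A>P_B$, with $R_P=P_A/P_B$. We treat two versions together.

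* **Pure cycle.** The adiabats are any two eigenstates, as in [5]. They belong to the family $M=\mu^2+\frac14$, $\mu\ge\frac12$. Intermediate values of $\mu$ serve only to compare the two ends of an isobar. Adiabats are labelled by $\sigma=\mu$.
* **Thermal cycle.** The states are Gibbs states, $p_n\propto e^{-\alpha u}$ with $u=\nu^2+y\nu$ and $\alpha=W/T$. Adiabats are labelled by the entropy, $\sigma=S$. At fixed $y$, $\mu$ increases strictly with $T$ from $\frac12$ to $\infty$.

In both versions $M$ is a smooth function of $\mu$ and $y$. We denote its partial derivatives by $M_\mu$ and $M_y$.

**Process 1: Isobaric Expansion**

The particle is heated at pressure $P_A$ from the adiabat $\sigma_1$ to the adiabat $\sigma_2>\sigma_1$. To follow this process we first prove

$$M\ge\mu,\qquad M_\mu\ge M/\mu,\qquad M_y\ge0, \tag{4}$$

$$X:=\mu M_\mu+yM_y\le 2M+2\mu. \tag{5}$$

The first inequality is $\langle(\nu-\frac12)^2\rangle\ge0$. For the pure family the others are immediate, so we consider Gibbs states.

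Differentiating the populations in $\alpha$ and $y$ gives

$$M_\mu=\vartheta:=\frac{\mathrm{Cov}(\nu^2,u)}{\mathrm{Cov}(\nu,u)},\qquad M_y=-\alpha\,\mathrm{Cov}(h,\nu),\qquad h:=\nu^2-\vartheta\nu .$$

Note that $\mathrm{Cov}(h,u)=0$. By the Cauchy–Schwarz inequality,

$$-\mathrm{Cov}(h,\nu)=\frac{\mathrm{Var}(\nu^2)\,\mathrm{Var}(\nu)-\mathrm{Cov}(\nu^2,\nu)^2}{\mathrm{Cov}(\nu,u)}\ge0 .$$

Hence $M_y\ge0$ and, with $\tilde\nu$ an independent copy of $\nu$,

$$\vartheta\ge\frac{\mathrm{Cov}(\nu^2,\nu)}{\mathrm{Var}(\nu)}=\frac{\langle(\nu+\tilde\nu)(\nu-\tilde\nu)^2\rangle}{\langle(\nu-\tilde\nu)^2\rangle}>2. \tag{6}$$

Moreover,

$$\mu\,\mathrm{Cov}(\nu^2,\nu)-M\,\mathrm{Var}(\nu)=\tfrac12\left\langle(\nu\tilde\nu-\tfrac14)(\nu-\tilde\nu)^2\right\rangle\ge0 .$$

Together with (6), this gives $\vartheta\ge M/\mu$ and completes (4).

For (5), put $g=2n+y$, so that $p_{n-1}=e^{\alpha g}p_n$ for $n\ge1$, and define

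$$\xi=n(e^{\alpha g}-1)-1 .$$

Then $p_n\xi_n=np_{n-1}-(n+1)p_n$ and $\langle\xi\rangle=0$. Summation by parts gives

$$\mathrm{Cov}(h,\xi)=\langle(n+1)(h_{n+1}-h_n)\rangle=2(M+\mu)-\vartheta\left(\mu+\tfrac12\right). \tag{7}$$

The function $\Phi=\xi+\alpha yn$ is convex in $u$. Indeed, treating $n\ge0$ as continuous,

$$\frac{d\Phi}{du}=\frac{g}{g+1}\left[(1+2\alpha n)\frac{e^{\alpha g}-1}{g}+\alpha\right],$$

and each factor is positive and increasing.

The quadratic $h-\langle h\rangle$ has mean zero, so it has real roots $\nu_1<\nu_2$. If $\nu_1\le\frac12$, it would change sign only once on the spectrum, forcing $\mathrm{Cov}(h,u)>0$. Thus $\nu_1>\frac12$.

Let $\ell$ be the affine function of $u$ that agrees with $\Phi$ at $\nu_1$ and $\nu_2$. By convexity, $(\Phi-\ell)(h-\langle h\rangle)\ge0$ on every level. Since $\mathrm{Cov}(h,\ell)=0$, we get $\mathrm{Cov}(h,\Phi)\ge0$, that is, $yM_y\le\mathrm{Cov}(h,\xi)$. Now (7) proves (5).

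We turn to the isobar. Let a dot denote $L\,d/dL$ at constant $P$, and put $N=M+b\mu$ and $v=1-y^{-2}$. From (3),

$$\dot N=3N,\qquad \dot K=K,\qquad \dot y=vy,\qquad \dot b=vc,\qquad \dot\mu/\mu=\dot U/U+v .$$

The first relation becomes $3N=(M_\mu+b)\mu\,\dot U/U+v(X+y\mu)$. Therefore

$$\frac{dU}{dK}=\frac{c\,[3N-v(X+y\mu)]}{N\,(M_\mu+b)}. \tag{8}$$

By (4) and (5), $0<X\le3M+\mu$. As $v<1$, the bracket in (8) exceeds

$$(3b-y-1)\mu=\left(\frac y2+\frac3{2y}-1\right)\mu>0 .$$

For the opposite bound, let $s=N/\mu$. By (4), $X\ge M$ and $M_\mu+b\ge s$, so

$$\frac{dU}{dK}\le \frac{c\,[3s-v(s+c)]}{s^2}.$$

Write $s=c+\delta$, where $\delta=M/\mu+1/y>1$. Using $c<y/2$,

$$s^2-c\,[3s-v(s+c)]=\delta^2-\frac{c}{y^2}(\delta+2c)>\delta^2-\frac\delta2-\frac12>0 .$$

We conclude that, along every isobar,

$$0<\frac{dU}{dK}<1. \tag{9}$$

**Process 2: Adiabatic Expansion**

The particle expands along $\sigma_2$ until its pressure is $P_B$. We check that this end point is well defined.

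On an isobar $dE+P\,dL=dU+3\,dK$, so by (9) $\sigma$ increases with $L$. At fixed $L$, the pressure increases with $\sigma$. It follows that $(\partial P/\partial L)_\sigma<0$, so $E(\sigma,L)$ is strictly convex in $L$. Also $P\ge W/L\to\infty$ as $L\to0$, and $P\to0$ as $L\to\infty$ because $E>0$. Each adiabat therefore meets each isobar exactly once.

The enthalpy $\mathcal H(\sigma,P)=E+PL=3K+U$ satisfies

$$(\partial\mathcal H/\partial P)_\sigma=L. \tag{10}$$

**Process 3: Isobaric Compression**

The particle is cooled at pressure $P_B$ back to $\sigma_1$. Let $\Delta$ denote the difference between the two adiabats at equal pressure. By the first law, the heat exchanged on an isobar is

$$Q(P)=\Delta\mathcal H=3\Delta K+\Delta U ,$$

whatever the intermediate states are. Thus $Q_H=Q(P_A)$ and $Q_C=Q(P_B)$.

**Process 4: Adiabatic Compression**

The particle returns along $\sigma_1$ to its initial state. By (10), $P\,dQ/dP=P\Delta L=2\Delta K$. The efficiency $\eta=1-Q_C/Q_H$ is therefore exactly

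$$\eta_{JB}=1-\exp\left[-\int_{P_B}^{P_A}\frac{2}{3+\Delta U/\Delta K}\,\frac{dP}{P}\right], \tag{11}$$

and (9) gives $0<\Delta U/\Delta K<1$.

Both ends of this range are approached at fixed $V_0$, $R_P$, $\sigma_1$ and $\sigma_2$. The Gibbs weights have the form $\exp[-\alpha'(\nu+\nu^2/y)]$, which depends continuously on $1/y\in[0,1]$. So in both versions the populations and moments on each adiabat converge as $L\to0$ and as $L\to\infty$, with distinct limits for the two adiabats.

* As $P\to\infty$, $U$ stays bounded and $\Delta K$ grows like $P^{2/3}$. Hence $\Delta U/\Delta K\to0$.
* As $P\to0$, $\Delta K$ is of order $P^{1/2}$, while $K-U=W(M+\mu/y)=O(P)$. Hence $\Delta U/\Delta K\to1$.

The upper bound also survives imperfect strokes. Suppose the isobars run against constant loads and end in the Gibbs states $(S_2,P_A)$ and $(S_1,P_B)$, while the other two strokes are only required not to lower the entropy. A Gibbs state minimizes the energy at given entropy. So a compression ending at width $L$ leaves

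$$E+P_AL\ \ge\ E(S_1,L)+P_AL\ \ge\ \mathcal H(S_1,P_A),$$

where the last step uses convexity in $L$. Hence $Q_H\le Q(P_A)$, and likewise $Q_C\ge Q(P_B)$. We have proved the following.

**Result 1.** *For every $V_0>0$, every pure or thermal JB cycle of the PT oscillator has the efficiency (11) and satisfies*

$$1-R_P^{-1/2}<\eta_{JB}<1-R_P^{-2/3}. \tag{12}$$

*Neither bound can be improved. For thermal cycles with $Q_H>0$, the upper bound also holds when the adiabatic strokes produce entropy.*

## 3. THE OTTO CYCLE

For this cycle we do not need a solvable model. A **convex well** is an even, convex, lower semicontinuous function $V:\mathbb R\to[0,\infty]$ that is finite near $0$, with $V(0)=0$ and $V(x)\to\infty$ as $|x|\to\infty$. Infinite values describe hard walls, beyond which we set $V'=+\infty$ for $x>0$. The FP, HO and PT potentials are examples, as is $|x|^q$ for $q\ge1$.

The Hamiltonian $\hat H=-d^2/dx^2+V$ is defined by its quadratic form. Since $V$ grows at least linearly, the spectrum is discrete and simple and the partition function is finite. The Gibbs entropy $S_V(T)$ is real analytic and increases strictly from $0$ to $\infty$. We call $V_1$ **steeper** than $V_2$ if $V_1'\ge V_2'$ almost everywhere on $x>0$.

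The particle reaches equilibrium with the hot bath in a convex well $V_H$, where its entropy is $S_2$. It reaches equilibrium with the cold bath in a convex well $V_C$, where its entropy is $S_1$. The two adiabatic strokes may be any processes that do not lower the von Neumann entropy. This includes slow strokes with frozen populations, sudden quenches and all finite-time unitary protocols.

**Step 1: Isochoric Heating**

We first show that heating moves the particle outward. In this step $V$ is a convex well that is finite everywhere. Let

$$G(\beta;x_1,x_2)=\sum_n e^{-\beta E_n}\psi_n(x_1)\psi_n(x_2)>0,\qquad \gamma(\beta,x)=G(\beta;x,x),$$

so that $\gamma$ is proportional to the thermal density at $T=1/\beta$. On compact sets $\psi_n$, $\psi_n'$ and $\psi_n''$ are bounded by a power of $E_n$. The series may therefore be differentiated twice in each space variable, and any number of times in $\beta$. With subscripts denoting derivatives, define

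$$D(x)=\big(G\,G_{12}-G_1G_2\big)\big|_{x_1=x_2=x}.$$

Differentiating along the diagonal gives

$$D'=(G\,G_{112}-G_{11}G_2)+(G\,G_{122}-G_{22}G_1).$$

Insert $G_{11}=G_\beta+V(x_1)G$ and $G_{22}=G_\beta+V(x_2)G$. The potential cancels, leaving

$$D'=\gamma\,\partial_\beta\gamma'-\gamma'\,\partial_\beta\gamma=\gamma^2\,\partial_x\partial_\beta\ln\gamma. \tag{13}$$

This identity is a form of the differential virial theorem [13]. It is useful here because $D$ is the contact density of two fermions. Precisely, $D=\lim_{\varepsilon\to0}\varepsilon^{-2}D_\varepsilon$, where

$$D_\varepsilon(x)=\det\big[G(\beta;x_i,x_j)\big]_{i,j=1,2},\qquad x_{1,2}=x\mp\varepsilon/2 .$$

By the Karlin–McGregor theorem [14], such a determinant is the transition density of two independent diffusions that never meet. Combined with the Feynman–Kac formula, this gives

$$D_\varepsilon(x)=\frac1{4\pi\beta}\,\mathbb E\left[e^{-\int_0^\beta[V(x+B_1)+V(x+B_2)]\,d\tau}\;\mathbf 1\{B_1<B_2\text{ on }[0,\beta]\}\right]. \tag{14}$$

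Here $B_1$ and $B_2$ are independent Brownian bridges with generator $d^2/dx^2$. They start and end at $-\varepsilon/2$ and $\varepsilon/2$ respectively.

Replace the time integral by a Riemann sum over dyadic times, and impose the ordering only at those times. The resulting integrand is jointly log-concave in $x$ and the path values. It is the product of a Gaussian density, the indicator of a convex set, and the exponential of a concave function.

Prékopa's theorem states that marginals of log-concave functions are log-concave [15]; its use in path integrals goes back to Brascamp and Lieb [16]. So each discretized expectation is log-concave in $x$. Bridges touch without crossing with probability zero, so these expectations converge to (14) by dominated convergence. Thus $D_\varepsilon$ is log-concave, and so is $D$.

An even log-concave function is nonincreasing for $x>0$. By (13),

$$\partial_x\partial_\beta\ln\gamma\le0\qquad(x>0).$$

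Hence the ratio of a hotter thermal density to a colder one is nondecreasing in $|x|$. Both densities are normalized, so the hotter one is the smaller inside some $|x|=x_0$ and the larger outside. Integrating $f(x)-f(x_0)$ against their difference shows that

$$\langle f\rangle_T\ \text{ is nondecreasing in }T \tag{15}$$

for every even function $f$ that is nondecreasing in $|x|$ and has finite thermal means.

**Step 2: Adiabatic Expansion**

We next compare two wells at the same entropy. Let $V_1$ be steeper than $V_2$, and suppose first that both have bounded slopes.

Then $f=V_1-V_2$ is even and nondecreasing in $|x|$. For $0\le\tau\le1$, $V_2+\tau f$ is a finite convex well, and $0\le f\le C(1+V_2)$ for some constant $C$. The Hellmann–Feynman formula may therefore be summed over levels. For the free energies it gives

$$F_{V_1}(T)-F_{V_2}(T)=\int_0^1\langle f\rangle_{T,\,V_2+\tau f}\,d\tau .$$

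By (15), this difference is nondecreasing in $T$.

For general wells, replace each slope $V_i'$ on $x>0$ by $\min(V_i',j)$. The truncated wells are convex, remain ordered by steepness, and increase to $V_i$ as $j\to\infty$. By monotone convergence of quadratic forms [17] and compactness of the resolvents, their eigenvalues increase to those of $V_i$. So their free energies converge, and $F_{V_1}-F_{V_2}$ is again nondecreasing. Since $S=-\partial F/\partial T$, we obtain the comparison theorem.

**Result 2.** *If the convex well $V_1$ is steeper than the convex well $V_2$, then*

$$S_{V_1}(T)\le S_{V_2}(T)\qquad\text{for all }T>0. \tag{16}$$

To apply it, let $\Theta_H(S)$ and $\Theta_C(S)$ be the temperatures at which $V_H$ and $V_C$ have entropy $S$. For $\rho>0$ define

$$V_C^{[\rho]}(x)=\rho^{-1}V_C(x/\sqrt\rho).$$

The Hamiltonian of this well is unitarily equivalent to $\hat H_C/\rho$. Its entropy at temperature $T$ is therefore $S_{V_C}(\rho T)$, and (16) yields, for all $S$,

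$$\begin{aligned}V_C^{[\rho]}\text{ steeper than }V_H&\ \Longrightarrow\ \Theta_C(S)\ge\rho\,\Theta_H(S),\\ V_H\text{ steeper than }V_C^{[\rho]}&\ \Longrightarrow\ \Theta_C(S)\le\rho\,\Theta_H(S).\end{aligned} \tag{17}$$

**Step 3: Isochoric Cooling**

After the expansion the entropy is at least $S_2$. The energy is then at least that of the Gibbs state of $V_C$ with entropy $S_2$. The heat given to the cold bath obeys

$$Q_C\ge\int_{S_1}^{S_2}\Theta_C(S)\,dS. \tag{18}$$

**Step 4: Adiabatic Compression**

After the compression the entropy is at least $S_1$. The same argument bounds the heat then taken from the hot bath:

$$Q_H\le\int_{S_1}^{S_2}\Theta_H(S)\,dS. \tag{19}$$

If $Q_H>0$, then $S_2>S_1$ and

$$\eta\le\eta_{\rm id}:=1-\frac{\int_{S_1}^{S_2}\Theta_C\,dS}{\int_{S_1}^{S_2}\Theta_H\,dS}. \tag{20}$$

Here $\eta_{\rm id}$ is the efficiency of the **ideal cycle**, whose adiabats pass through Gibbs states at constant entropy.

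Now let the piston dilate the well, so that $V_H(x)=V(x)$ and $V_C(x)=V(x/R_L)$ with $R_L>1$. For $\rho=R_L^{-2}$ we have $V_C^{[\rho]}=R_L^2V$, which is steeper than $V$. By (17) and (20), $\eta\le1-R_L^{-2}$.

Suppose equality holds. Then $\Theta_C=R_L^{-2}\Theta_H$ on $[S_1,S_2]$, so $V$ and $R_L^2V$ have equal entropies on an interval of temperatures. By analyticity they have equal entropies at all temperatures. Their spectra then differ by a constant, so their lowest gaps agree.

We exclude this by the argument of Ashbaugh and Benguria [18]. Take the two lowest eigenfunctions of $-d^2/dx^2+tV$, positive for $x>0$ inside the well. There

$$\psi_1'\psi_0-\psi_1\psi_0'=(E_1-E_0)\int_x^\infty\psi_0\psi_1\,dx'>0 .$$

So $\psi_1^2/\psi_0^2$ increases strictly with $|x|$, and

$$\frac{d}{dt}(E_1-E_0)=\int V(\psi_1^2-\psi_0^2)\,dx>0$$

unless $V$ vanishes between its walls. Thus equality requires the box. The box does attain it when the populations are frozen, since its levels are proportional to $L^{-2}$.

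Finally, take $\rho=R_L^{-2q/(q+2)}$ with $q\ge1$, and let $a=R_L^{-2/(q+2)}<1$. Then $V_C^{[\rho]}(x)=a^{-q}V(ax)$, whose slope is $a^{1-q}V'(ax)$. This is at most $V'(x)$ if $V'(x)/x^{q-1}$ is nondecreasing, and at least $V'(x)$ if that ratio is nonincreasing. Equations (17) and (20) apply in each case, and we have proved the following.

**Result 3.** *Consider any Otto cycle between convex wells with $Q_H>0$, at any bath temperatures and with any strokes that do not lower the entropy. Then $\eta\le1-\rho$ whenever $\rho^{-1}V_C(x/\sqrt\rho)$ is steeper than $V_H$. If the cycle dilates a well $V$ by the factor $R_L$, then*

$$\eta\le1-\frac1{R_L^{2}}, \tag{21}$$

*and equality is possible only for the box. Moreover, for $q\ge1$:*

* *if $V'(x)/x^{q-1}$ is nonincreasing on $x>0$, then $\eta\le1-R_L^{-2q/(q+2)}$;*
* *if it is nondecreasing, then $\eta_{\rm id}\ge1-R_L^{-2q/(q+2)}$.*

*In particular, every convex well has $1-R_L^{-2/3}\le\eta_{\rm id}\le1-R_L^{-2}$.*

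The wells $|x|^q$ attain the two $q$-dependent bounds, so these are also sharp.

## 4. OUR RESULT

We first compare with the PT engines of [5]. The lower and upper limits in (12) are the HO and FP efficiencies [2,4]. Equation (22) of [5] assigns the FP value to the PT oscillator. That value applies if $\lambda$ is held constant during the strokes. At fixed $V_0>0$, Result 1 shows that it is a strict upper bound, and (11) gives the true efficiency.

For the Otto cycle on two levels $n<n'$, equation (2) gives directly

$$\eta_{nn'}=1-\frac1{R_L^2}\,\frac{n+n'+1+y_C}{n+n'+1+y_H}, \tag{22}$$

where $y_H$ and $y_C$ belong to the narrow and the wide well. Since $y_H<y_C<R_Ly_H$, this lies strictly between $1-R_L^{-1}$ and $1-R_L^{-2}$.

For the ideal thermal cycle, a Maxwell relation and (3) give

$$-\left(\frac{\partial\ln T}{\partial\ln L}\right)_S=L\left(\frac{\partial P}{\partial E}\right)_L=2-\frac{2c}{\vartheta+y}.$$

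By (6), $\vartheta>2$. At $\vartheta=2$ the right-hand side equals $-d\ln(E_1-E_0)/d\ln L$. Integrating in $L$ and using (20), we obtain

$$1-\frac1{R_L}<\eta_{01}<\eta_{\rm id}<1-\frac1{R_L^2}. \tag{23}$$

As $T\to0$ only the two lowest levels contribute to the covariances, so $\vartheta\to2$. As $T\to\infty$, $\vartheta\ge M/\mu\ge\mu\to\infty$. Both limits are uniform between the two widths. Hence, for a given PT oscillator and given widths, $\eta_{\rm id}$ fills exactly the interval $(\eta_{01},\,1-R_L^{-2})$ as the temperatures vary.

We next compare with the general theory. Result 3 extends the power-law formula of [8] from one family of wells to bounds for all convex wells. The value (21) is also the efficiency of a classical one-dimensional ideal gas. So the quantum gain over that gas found in [10] cannot be obtained by dilating a convex well, at any temperature or speed.

Three examples show the role of the hypotheses. Each uses first-order perturbation theory in a small $\varepsilon>0$, and the fact that dilation by $L$ turns $-\nabla^2+V$ into $L^{-2}(-\nabla^2+L^2V)$.

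*(a) The bound does not hold level by level.* Take $V=\varepsilon|x|$ with walls at $\pm\pi/2$. In the $j$-th box state,

$$\langle|x|\rangle=\frac\pi4-\frac{1-(-1)^j}{2\pi j^2},\qquad j=1,2,\dots$$

The spacing between $j=2$ and $j=3$ is $L^{-2}[5-\varepsilon L^2/9\pi+O(\varepsilon^2)]$, which falls faster than $L^{-2}$. A pure cycle on these two levels exceeds (21), although no thermal cycle in this well can. Thus (21) does not follow from bounds based on the smallest ratio of corresponding spacings.

*(b) Convexity cannot simply be dropped.* With the same walls, take the barrier $V=\varepsilon\cos^2x$. The lowest gap is $L^{-2}[3-\varepsilon L^2/4+O(\varepsilon^2)]$. With frozen populations, let the cold and then the hot temperature tend to zero. The efficiency tends to one minus the ratio of the lowest gaps, which exceeds (21).

*(c) The bound fails in two dimensions, even for symmetric convex wells.* Take $V=\varepsilon x_2^2$ on the unit disc with a hard wall. For the mode of angular momentum $l$ and Bessel zero $j$, the mean square radius is $\frac13[1+2(l^2-1)/j^2]$. In the ground state $j^2>4$, so

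$$\langle x_2^2\rangle=\tfrac16(1-2/j^2)>\tfrac1{12}.$$

In the lowest excited state, which is proportional to $\cos\theta$, $\langle x_2^2\rangle=\frac1{12}$. The gap again falls faster than $L^{-2}$, and (21) fails at low temperature, with $R_L$ the ratio of radii.

## 5. CONCLUSION

We have obtained exact efficiencies and sharp bounds for the JB and Otto cycles of the PT oscillator, for arbitrary pairs of levels and for thermal states at all temperatures. For the Otto cycle the upper bound holds for every symmetric convex well and for strokes of any speed, and the box is the only well that attains it. This follows from the fact that a steeper well has a smaller quantum entropy.

Two questions remain open. We have proved the JB bound only for the PT family. By (11), it would extend to any convex well for which the mean potential energy increases along isobars. We have also not decided whether (21) holds for asymmetric convex wells, or for symmetric single wells that are not convex.
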